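\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\|#1\|}

\title[An elementary proof for an inverse obstacle problem]{Probing an obstacle with domains of influence: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oksanen showed that the local hyperbolic Neumann-to-Dirichlet operator yields the volumes of domains of influence, and that these volumes detect sound hard obstacles. We give a short proof of his theorem that uses only textbook analysis. In particular, we prove the sharp unique continuation property of waves instead of quoting it. A Gaussian average in time reduces it to an integration by parts for the heat operator.
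\end{abstract}

\maketitle

\section{Introduction}

An obstacle hidden in a known medium can be located by sending in waves from the boundary and recording the response. Among the time domain methods for doing so are the enclosure method, see e.g.\ \cite{Ikehata}, and the volume comparison method of Oksanen \cite{O13}. The purpose of this paper is to simplify the proof of the theorem behind the latter.

Throughout, $(M,g)$ is a smooth compact Riemannian manifold with boundary, and $\mu\in C^\infty(M)$ is a positive weight. The obstacle $\Sigma\subset M^\inter$ is compact, has smooth boundary, and is the closure of its nonempty interior. We write $N=M\setminus\Sigma^\inter$ and
\[
\Delta u=\mu^{-1}\operatorname{div}(\mu\nabla u),\qquad
\p_{\nu,\mu}u=\mu\,\p_\nu u,\qquad dV=\mu\,dV_g,
\]
where $\nu$ is the exterior unit normal. Functions are real valued. Integrals are taken with respect to $dV$ in the interior and the Riemannian surface measure $dS_g$ on the boundary.

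For $f\in C_0^\infty((0,\infty)\times\p M)$, let $u=u^f$ be the smooth solution of
\begin{align*}
&\p_t^2u-\Delta u=0 \quad\text{in } (0,\infty)\times N,\\
&\p_{\nu,\mu}u=f \ \text{ on } \p M,\qquad \p_{\nu,\mu}u=0\ \text{ on }\p\Sigma,\\
&u|_{t=0}=\p_tu|_{t=0}=0.
\end{align*}
Measurements of duration $2T$ on an open set $\Gamma\subset\p M$ are described by
\[
\Lambda_{2T,\Gamma}f=u^f|_{(0,2T)\times\Gamma},\qquad f\in C_0^\infty((0,2T)\times\Gamma).
\]

\subsection{Statement of the results}
Let $C_T(\Gamma)$ consist of the functions $\tau:\p M\to[0,T]$ that are continuous on $\overline\Gamma$ and vanish outside $\overline\Gamma$. Let $d$ and $d_\Sigma$ be the Riemannian distances of $M$ and $M\setminus\Sigma$. The domains of influence are
\begin{align*}
M(\tau)&=\{x\in M;\ d(x,y)\le\tau(y)\text{ for some }y\in\p M\},\\
M_\Sigma(\tau)&=\{x\in M\setminus\Sigma;\ d_\Sigma(x,y)\le\tau(y)\text{ for some }y\in\p M\}.
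\end{align*}
For $f\in C_0^\infty((0,T)\times\Gamma)$, extended by zero, we form from the data
\[
Kf(t)=\frac12\int_t^{2T-t}\Lambda_{2T,\Gamma}\tilde f(s)\,ds,
\qquad\text{where }\tilde f(t)=f(t)-f(2T-t).
\]
Finally, $b(t,y)=T-t$, and $P$ denotes multiplication by the indicator function of $\{(t,y);\ t>T-\tau(y)\}$. The following is the main theorem of \cite{O13}, with the linear equations written out.

\begin{theorem}\label{thm_main}
Let $T>0$, let $\Gamma\subset\p M$ be open, and let $\tau\in C_T(\Gamma)$. Then $K$ extends to a bounded operator on $L^2((0,T)\times\Gamma)$. For each $\alpha>0$ the equation $(PKP+\alpha)f_\alpha=Pb$ has a unique solution in this space, and
\begin{equation}\label{eq_volume}
V(M_\Sigma(\tau))=\lim_{\alpha\to0+}(f_\alpha,b).
\end{equation}
Moreover,
\begin{equation}\label{eq_detection}
M(\tau)^\inter\cap\Sigma^\inter\ne\emptyset
\quad\text{if and only if}\quad V(M_\Sigma(\tau))<V(M(\tau)).
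\end{equation}
\end{theorem}

The outline of the proof is that of the boundary control method \cite{B87,KKL}, in the regularized form due to \cite{BKLS,O11,O13}. The identity for inner products of waves goes back to Blagove\v{s}\v{c}enski\u{\i} \cite{Bl}, and its expression by an odd extension is Belishev's \cite{B97}.

The proof in \cite{O13}, and the later account in \cite{HKO}, import three things. The first is the sharp regularity theory of the Neumann problem \cite{LT,T98}. The second is the approximation of $\tau$ by step functions, together with the measure theory of domains of influence in \cite{O11}. The third and deepest is approximate controllability for constant $\tau$ \cite[Th.~3.10]{KKL}, which rests on Tataru's unique continuation theorem \cite{T95}. We import none of these. The first is avoided by working with the adjoint of the control map. The second is replaced by an argument at one boundary point at a time and by a remark on density points. For the third, we give a direct proof of the required case of Tataru's theorem in Appendix~B.

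This last proof is the main new ingredient. Robbiano \cite{R91} averaged a wave against a Gaussian in time with a complex center. This leads to an elliptic equation and to unique continuation in non-optimal time, see also \cite{H92}. The proofs of the optimal result that we know \cite{T95,RZ,LL} use Carleman estimates with a nonlocal weight, or microlocal analysis. We keep the center of the Gaussian fixed and vary its \emph{width}. This is Kannai's transform \cite{Kannai}, and it leads to the heat equation. An ordinary Carleman estimate with an explicit weight then reaches every timelike surface. We have not found this argument in the literature. It applies to the time-independent operator above, and not to the more general operators of \cite{T95,RZ}.

Besides the solvability of the wave equation, we take for granted the spectral theorem, the $H^1$ trace theorem, interior elliptic regularity and Lebesgue's density theorem.

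\section{Proof of the main theorem}

Let $A$ be the Neumann realization of $-\Delta$ on $L^2(N)$. For $\psi\in L^2(N)$ we set
\[
w^\psi(t)=A^{-1/2}\sin(tA^{1/2})\psi,\qquad t\in\R.
\]
This is the wave with zero Neumann data, $w^\psi(0)=0$ and $\p_tw^\psi(0)=\psi$. It is odd in $t$, it lies in $C(\R;H^1(N))\cap C^1(\R;L^2(N))$, and
$\norm{w^\psi(t)}_{H^1}\le(1+|t|)\norm\psi$.

Let $f\in C_0^\infty((0,T)\times\Gamma)$. If $\psi$ is a finite sum of eigenfunctions of $A$, then Green's formula for $u^f(t)$ and $w^\psi(T-t)$ gives
\[
(u^f(T),\psi)=\int_0^T\!\!\int_\Gamma f(t,y)\,w^\psi(T-t,y)\,dS_g\,dt.
\]
By the trace theorem the right-hand side is at most $C\norm f\norm\psi$. Hence $Wf=u^f(T)$ extends to a bounded operator $W:L^2((0,T)\times\Gamma)\to L^2(N)$, and
\begin{equation}\label{eq_adjoint}
W^*\psi(t,y)=w^\psi(T-t,y),\qquad \psi\in L^2(N).
\end{equation}

Formula \eqref{eq_adjoint} implies both of the identities
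\begin{equation}\label{eq_identities}
W^*1=b,\qquad W^*W=K.
\end{equation}
The first holds since $w^1(t)=t$. For the second, take $f$ as above and consider
\[
v(t)=\frac12\int_{T-t}^{T+t}u^{\tilde f}(s)\,ds,\qquad 0\le t\le T.
\]
This function solves the wave equation, and its Neumann data vanish because $\tilde f$ is odd about $T$. Also $v(0)=0$ and $\p_tv(0)=u^{\tilde f}(T)=Wf$. Thus $v=w^{Wf}$, and $W^*Wf(t)=v(T-t)|_\Gamma=Kf(t)$. In particular, $K$ extends to a bounded nonnegative operator.

Put $W_\tau=WP$ and $L=W_\tau W_\tau^*$. By \eqref{eq_identities}, the equation for $f_\alpha$ reads $(W_\tau^*W_\tau+\alpha)f_\alpha=W_\tau^*1$. It has a unique solution, which satisfies $Pf_\alpha=f_\alpha$ and
\[
W_\tau f_\alpha=L(L+\alpha)^{-1}1.
\]
By the spectral theorem, as $\alpha\to0+$ this converges to the orthogonal projection of $1$ onto $(\ker W_\tau^*)^\perp$. Lemma~\ref{lem_control} in Appendix~A identifies this space as $L^2(M_\Sigma(\tau))$. Therefore
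\[
(f_\alpha,b)=(W_\tau f_\alpha,1)\to(1_{M_\Sigma(\tau)},1)=V(M_\Sigma(\tau)),
\]
which is \eqref{eq_volume}.

We turn to the geometry. Consider the open subset
\[
M^0_\Sigma(\tau)=\{x\in M\setminus\Sigma;\ d_\Sigma(x,y)<\tau(y)\text{ for some }y\in\Gamma\}
\]
of $M_\Sigma(\tau)$, and define $M^0(\tau)\subset M(\tau)$ in the same way without the obstacle.

\begin{lemma}\label{lem_null}
The sets $M_\Sigma(\tau)\setminus M^0_\Sigma(\tau)$ and $M(\tau)\setminus M^0(\tau)$ have measure zero.
\end{lemma}
\begin{proof}
We treat the first set, the second being the case $\Sigma=\emptyset$. Let $x\notin\p M$ be one of its points. Then $0<d_\Sigma(x,y)\le\tau(y)$ for some $y\in\overline\Gamma$. For small $r>0$, join $x$ to $y$ in $M\setminus\Sigma$ by a path shorter than $\tau(y)+r/2$, and let $z$ be the point at arclength $r$ from $x$. On the ball $B(z,r/2)$ we have $d_\Sigma(\cdot,y)<\tau(y)$. As $\tau$ is continuous on $\overline\Gamma$, this ball lies in $M^0_\Sigma(\tau)$. It also fills a fixed proportion of $B(x,2r)$. So the set has no density points outside $\p M$, and it is null by Lebesgue's theorem.
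\end{proof}

\begin{lemma}\label{lem_detection}
The equivalence \eqref{eq_detection} holds.
\end{lemma}
\begin{proof}
We have $M_\Sigma(\tau)\subset M(\tau)\setminus\Sigma$. If the open set $M(\tau)^\inter\cap\Sigma^\inter$ is nonempty, it has positive measure, and the volumes differ.

If it is empty, then the open set $M^0(\tau)$ misses $\Sigma^\inter$, and hence its closure $\Sigma$. A path that starts at $y\in\Gamma$ and is shorter than $\tau(y)$ stays in $M^0(\tau)$, so it avoids $\Sigma$. Thus $M^0(\tau)\subset M_\Sigma(\tau)$, and the volumes agree by Lemma~\ref{lem_null}.
\end{proof}

It remains to prove Lemma~\ref{lem_control}.

\section*{Appendix A: Approximate controllability}

\begin{lemma}\label{lem_control}
Let $\psi\in L^2(N)$. Then $W_\tau^*\psi=0$ if and only if $\psi=0$ almost everywhere on $M_\Sigma(\tau)$.
\end{lemma}

The proof uses the following case of Tataru's theorem \cite{T95}, which we prove in Appendix~B. From here on, $U$ is a smooth Riemannian manifold without boundary, equipped with a smooth positive weight $\mu$.

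\begin{theorem}\label{thm_uc}
Let $w$ be a smooth solution of $\p_t^2w=\Delta w$ near a point $(t_1,x_1)\in\R\times U$. Let $\Psi$ be smooth and satisfy $|\p_t\Psi|<|\nabla\Psi|$ at this point. If $\Psi\ge\Psi(t_1,x_1)$ on $\supp w$ near $(t_1,x_1)$, then $w$ vanishes near $(t_1,x_1)$.
\end{theorem}

The passage to a global statement is a variant of John's sweeping argument \cite{John}.

\begin{lemma}\label{lem_global}
Let $w\in L^2_{\mathrm{loc}}((-T_0,T_0)\times U)$ solve $\p_t^2w=\Delta w$ in the sense of distributions. Suppose that $w$ vanishes on $(-T_0,T_0)\times\omega$, where $\omega\subset U$ is open. Then $w=0$ on the set where $|t|+d_U(x,\omega)<T_0$.
\end{lemma}
\begin{proof}
Mollifying in $t$ decreases $T_0$ arbitrarily little, so we may assume that $\p_t^jw\in L^2_{\mathrm{loc}}$ for all $j$. Then $w$ is smooth by elliptic regularity, since $(\p_t^2+\Delta)\p_t^jw=2\p_t^{j+2}w$.

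Let $\theta(x)\in[0,T_0]$ be the largest number such that $(t,x)\notin\supp w$ for $|t|<\theta(x)$. Fix $x_0\in U$, put $r=d_U(\cdot,x_0)$, and let $R>0$ be less than the injectivity radius at $x_0$. We claim that
\begin{equation}\label{eq_lip}
\theta(x_0)\le\theta(x)+r(x)\quad\text{when } r(x)<R.
\end{equation}
If not, then for small $\eta>0$ the function
\[
\Psi=\sqrt{t^2+\eta}+r+\frac{\eta}{R-r},\qquad r<R,
\]
takes a value $c<\theta(x_0)$ on $\supp w$. The set $\{\Psi\le c\}$ is compact in $(-T_0,T_0)\times U$, so $\Psi|_{\supp w}$ attains its minimum at a point $(t_1,x_1)$. As $|t_1|<\theta(x_0)$, we have $x_1\ne x_0$. Thus $\Psi$ is smooth near $(t_1,x_1)$, and $|\p_t\Psi|<1<|\nabla\Psi|$ there. This contradicts Theorem~\ref{thm_uc}.

The injectivity radius is bounded below along any path in $U$. By subdividing the path and applying \eqref{eq_lip}, we see that $\theta$ decreases along it by at most its length. Since $\theta=T_0$ on $\omega$, we get $\theta\ge T_0-d_U(\cdot,\omega)$.
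\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_control}]
Write $w=w^\psi$. By \eqref{eq_adjoint} and the oddness of $w$, the condition $W_\tau^*\psi=0$ means that
\begin{equation}\label{eq_trace}
w(t,y)=0\quad\text{for almost all $(t,y)$ with $y\in\Gamma$ and $|t|<\tau(y)$}.
\end{equation}

Assume \eqref{eq_trace}, and fix $y\in\Gamma$ and $0<T_0<\tau(y)$. As in \cite{KKL}, we continue $w$ by zero across the boundary. Extend $(M,g,\mu)$ smoothly beyond $\p M$, and choose an open neighborhood $B$ of $y$ in the extension that meets $\p N$ only at points of $\Gamma$ where $\tau>T_0$, and does not meet $\Sigma$. Put $U=N^\inter\cup B$ and $\omega=B\setminus M$. Both the Dirichlet and the Neumann data of $w$ vanish on $(-T_0,T_0)\times(B\cap\p M)$. Hence its zero extension is a distributional solution on $(-T_0,T_0)\times U$.

A path in $M\setminus\Sigma$ can be pushed off $\p M$ with an arbitrarily small change in length, so $d_U(x,\omega)\le d_\Sigma(x,y)$ for $x\in N^\inter$. Lemma~\ref{lem_global} now shows that $\psi=\p_tw(0)$ vanishes almost everywhere on $\{d_\Sigma(\cdot,y)<T_0\}$. Countably many of these open sets cover $M^0_\Sigma(\tau)$. By Lemma~\ref{lem_null}, $\psi=0$ almost everywhere on $M_\Sigma(\tau)$.

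The converse is finite speed of propagation, and we recall the usual argument. Fix $y\in\Gamma$, and put $r=\min(d_\Sigma(\cdot,y),\tau(y))$ and
\[
\mathcal E(t)=\int_Ne^{-\lambda r}\big(|\p_tw|^2+|\nabla w|^2\big)\,dV,\qquad\lambda>0.
\]
If $\psi$ is a finite sum of eigenfunctions, then $|\nabla r|\le1$ gives
\[
\mathcal E'=2\lambda\int_N e^{-\lambda r}\p_tw\,\nabla r\cdot\nabla w\,dV\le\lambda\mathcal E.
\]
By density, $\mathcal E(t)\le e^{\lambda t}\mathcal E(0)$ for all $\psi\in L^2(N)$ and $t\ge0$. If $\psi=0$ on $M_\Sigma(\tau)$, then $\mathcal E(0)=e^{-\lambda\tau(y)}\norm\psi^2$. Letting $\lambda\to\infty$, we find that $\p_tw$, and hence $w$, vanishes where $t\ge0$ and $t+r<\tau(y)$. This gives \eqref{eq_trace}.
\end{proof}

\section*{Appendix B: Unique continuation}

In this appendix we prove Theorem~\ref{thm_uc}. We begin with a Carleman estimate for the heat operator. Estimates of this kind, and the commutator computation that proves them, are classical, see e.g.\ \cite{Isakov,EKPV}. The heat time is denoted by $s$, and $\nabla^2$ is the Hessian in $x$.

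\begin{lemma}\label{lem_carleman}
Let $\varphi(s,x)$ be smooth near a point $q\in\R\times U$, and put
\[
E=\p_s\varphi+|\nabla\varphi|^2,\qquad X=\p_s+2\nabla\varphi\cdot\nabla.
\]
Suppose that for some constant $k$,
\begin{equation}\label{eq_condition}
4\nabla^2\varphi+kg>0\quad\text{and}\quad XE>kE\qquad\text{at } q.
\end{equation}
Then $q$ has a neighborhood $Q$ such that, for all large $\lambda$,
\[
\norm{e^{\lambda\varphi}v}_{L^2(Q)}\le\norm{e^{\lambda\varphi}(\lambda\p_s-\Delta)v}_{L^2(Q)},
\qquad v\in C_0^\infty(Q).
\]
\end{lemma}
\begin{proof}
Choose $Q$ so that \eqref{eq_condition} holds on its compact closure. With $h=e^{\lambda\varphi}v$ we have $e^{\lambda\varphi}(\lambda\p_s-\Delta)v=Sh+\lambda Dh$, where
\[
S=-\Delta-\lambda^2E,\qquad D=X+\Delta\varphi.
\]
The integral of $Xa+2a\Delta\varphi$ vanishes for every $a\in C_0^\infty(Q)$. Taking $a=Eh^2$ and $a=|\nabla h|^2$, we get
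\begin{align*}
2(-Eh,Dh)&=\int(XE)h^2,\\
2(-\Delta h,Dh)=2(\nabla h,\nabla Dh)&=\int\big(4\nabla^2\varphi(\nabla h,\nabla h)-(\Delta^2\varphi)h^2\big).
\end{align*}
Since $\norm{\nabla h}^2=(Sh,h)+\lambda^2(Eh,h)$, it follows that
\begin{align*}
\norm{Sh+\lambda Dh}^2
&\ge\norm{Sh}^2-k\lambda\norm{\nabla h}^2+\int(\lambda^3XE-\lambda\Delta^2\varphi)h^2\\
&\ge\int\Big(\lambda^3(XE-kE)-\frac{k^2\lambda^2}4-\lambda\Delta^2\varphi\Big)h^2 .
\end{align*}
For large $\lambda$ this is at least $\norm h^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_uc}]
Choose coordinates in which $(t_1,x_1)=(0,0)$, and normalize $\Psi$ so that $\Psi=0$ and $|\nabla\Psi|=1$ there. Then $\beta=\p_t\Psi(0,0)$ satisfies $\beta^2<1$. Put $\rho(x)=-\sum_j\p_j\Psi(0,0)x^j-C|x|^2$, so that $\rho(0)=0$ and $|\nabla\rho(0)|=1$. If $C$ is large, Taylor's formula gives
\begin{equation}\label{eq_support}
\rho(x)<\beta t+Ct^2\quad\text{on $\supp w\setminus\{(0,0)\}$, near the origin}.
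\end{equation}

\smallskip\noindent\emph{Step 1: the weight.}
Since $\beta^2(2-\beta^2)=1-(1-\beta^2)^2<1$, there is $\ell>0$ with
\begin{equation}\label{eq_ell}
\ell+\beta^2>2,\qquad \ell\beta^2<1.
\end{equation}
For small $\delta>0$ we define
\[
t_0=-\beta\delta,\qquad F=\frac{t_0^2+2\delta\rho+\ell\rho^2}4,\qquad
\varphi(s,x)=\frac{F(x)}s-\delta^3(s-1)^2.
\]

The first inequality in \eqref{eq_ell} yields \eqref{eq_condition} at $q=(1,0)$. Indeed, at this point
\[
F=\frac{\beta^2\delta^2}4,\qquad\nabla F=\frac\delta2\nabla\rho,\qquad
4\nabla^2\varphi=4\nabla^2F=2\delta\nabla^2\rho+2\ell\,d\rho\otimes d\rho.
\]
So the Hessian condition holds with $k$ a fixed multiple of $\delta$. As $E=s^{-2}(|\nabla F|^2-F)-2\delta^3(s-1)$, we have at $q$ that $kE=O(\delta^3)$, while
\[
XE=2F-4|\nabla F|^2+4\nabla^2F(\nabla F,\nabla F)-2\delta^3
=\frac{\delta^2}2(\beta^2-2+\ell)+O(\delta^3).
\]
Thus $XE>kE$ for small $\delta$.

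The second inequality in \eqref{eq_ell} controls the exponent
\[
\Phi(s,t,x)=\varphi-\frac{(t-t_0)^2}{4s}
=\frac{2\delta\rho+\ell\rho^2-2\delta\beta t-t^2}{4s}-\delta^3(s-1)^2.
\]
Fix $\delta$ so small that also $2C\delta+\ell\beta^2<1$. The function $\rho\mapsto2\delta\rho+\ell\rho^2$ is strictly increasing near $0$. Hence, at the points in \eqref{eq_support} that are close enough to the origin, the last numerator is strictly less than its value for $\rho=\beta t+Ct^2$, which is
\[
(2C\delta+\ell\beta^2-1)t^2+O(|t|^3)\le0.
\]
So $(1,0,0)$ has a neighborhood $\Omega$ such that
\begin{equation}\label{eq_negative}
\Phi<0\quad\text{on }\Omega\cap(\R\times\supp w),\text{ except that }\Phi(1,0,0)=0.
\end{equation}
We shrink $\Omega$ so that on it $s>1/2$ and $(s,x)\in Q$, with $Q$ as in Lemma~\ref{lem_carleman}. If $t_0\ne0$, we also require $|t|<|t_0|$ on $\Omega$.

\smallskip\noindent\emph{Step 2: the Gaussian average.}
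Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $(1,0,0)$, and set
\[
v(s,x)=\int_\R s^{-1/2}e^{-\lambda(t-t_0)^2/4s}\,\chi w\,dt,\qquad h=e^{\lambda\varphi}v.
\]
The kernel is annihilated by $\lambda\p_s-\p_t^2$. Integrating by parts in $t$, we obtain
\[
e^{\lambda\varphi}(\lambda\p_s-\Delta)v
=\int_\R s^{-1/2}e^{\lambda\Phi}(\lambda\p_s+\p_t^2-\Delta)(\chi w)\,dt.
\]
The integrand is supported in the compact set $\supp d\chi\cap(\R\times\supp w)$. By \eqref{eq_negative}, $\Phi\le-2c$ on this set for some $c>0$. Lemma~\ref{lem_carleman} therefore gives $\norm h=O(\lambda e^{-2c\lambda})$. Moreover, $\norm{\p_sh}=O(\lambda)$, because $\Phi\le0$ on $\supp(\chi w)$. Hence
\[
\norm{e^{\lambda F}v(1,\cdot)}^2=\norm{h(1,\cdot)}^2\le2\norm h\norm{\p_sh}=O(\lambda^2e^{-2c\lambda}).
\]
Let $B$ be a ball about $x=0$ on which $F\ge t_0^2/4-c/2$. Put $R=(t_0^2+c)^{1/2}$ and $a(t)=(\chi w)(1,t,\cdot)\in L^2(B)$. We have shown that, as $\lambda\to\infty$,
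\begin{equation}\label{eq_decay}
I(\lambda):=\int_\R e^{-\lambda(t-t_0)^2/4}a(t)\,dt=O(e^{-\lambda R^2/4})\quad\text{in }L^2(B).
\end{equation}

\smallskip\noindent\emph{Step 3: back to the wave.}
We use Phragm\'en's discontinuous factor, see e.g.\ \cite{Mik}. For $0<r<R$, the exponential series gives
\[
\int_\R\Big(1-\exp\big(-e^{\lambda(r^2-(t-t_0)^2)/4}\big)\Big)a(t)\,dt
=\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j!}\,e^{j\lambda r^2/4}I(j\lambda).
\]
Let $\lambda\to\infty$. The right-hand side tends to zero by \eqref{eq_decay}, and the left-hand side tends to $\int_{t_0-r}^{t_0+r}a(t)\,dt$ by dominated convergence. This integral thus vanishes, and differentiation in $r$ yields
\[
a(t)+a(2t_0-t)=0,\qquad|t-t_0|<R.
\]
As $R>|t_0|$, this holds for all $t$ near $0$.

If $t_0\ne0$, the second term vanishes for such $t$ by the choice of $\Omega$, and $w=0$ near the origin. If $t_0=0$, we have shown that $w$ is odd in $t$ near the origin. The same is then true of $\p_tw$, which also satisfies the hypotheses of the theorem. Being both even and odd, $\p_tw$ vanishes near the origin, and so does the odd function $w$.
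\end{proof}

\end{document}
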